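# Vector Balancing in a Random Basis: The Sharp Komlós Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the Komlós problem when the vectors are arbitrary and the coordinate system is random. Given any finite family of vectors in the Euclidean unit ball of $\mathbb R^n$, we show that, with probability tending to one, some signed sum of the family has all its coordinates in a Haar-distributed basis bounded by $\kappa_*+o(1)$. The constant $\kappa_*\approx1.3387$ solves an explicit entropy equation, and orthonormal families show that it cannot be lowered. For those families, we also obtain the limit law of the discrepancy, whose fluctuations are of order $1/n$ and of Gumbel type. The proofs combine sharp asymptotics of integrals over Stiefel manifolds with a new entropy inequality for the Gram–Schmidt walk.

## 1 Introduction

Guo, Fang and Lu (2026) recently proved the Komlós conjecture: vectors of Euclidean norm at most one can always be signed so that their sum has maximum norm below $3\sqrt{2\pi}$. Akbas and Sra (2026) lowered this bound to about $6.9$, and the examples of Kunisky (2023) show that the optimal constant is at least $1+\sqrt2$. Those examples are tailored to the coordinate axes. In the present paper, the vectors remain arbitrary but the axes are drawn at random, and we find the optimal constant exactly.

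Two kinds of random balancing problems have received most attention. The first is the symmetric binary perceptron of Aubin, Perkins and Zdeborová (2019), in which all matrix entries are independent. Its threshold was established by Perkins and Xu (2021) and Abbe, Li and Sly (2021), and its critical window was described by Altschuler (2022) and Sah and Sawhney (2023). The second is the smoothed model of Bansal, Jiang, Meka, Singla and Sinha (2022), which adds independent noise to arbitrary vectors whose number is much larger than $n\ln n$. A random rotation adds no noise and preserves all inner products, and we place no condition on the number of vectors. Orthonormal families are used by Hajela (1988) and Chasapis and Skarmogiannis (2019) to obtain lower bounds over restricted sets of signs. We know of no earlier result that identifies the limiting discrepancy in a random basis, even for an orthonormal family.

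The precise setting is as follows. For a matrix $A$ with $N$ columns, put
$$\operatorname{disc}(A)=\min_{x\in\{-1,1\}^N}\|Ax\|_\infty .$$
Let $\mathcal K_n$ be the set of matrices with $n$ rows and finitely many columns, each of Euclidean norm at most one. Let $U$ be Haar distributed on the orthogonal group $\mathcal O(n)$. For $\kappa>1$, let $D(\kappa)$ be the smallest relative entropy, with respect to $N(0,1)$, of a law on $[-\kappa,\kappa]$ with second moment one. Define $\kappa_*$ by $D(\kappa_*)=\ln2$. We prove that, for every $\varepsilon>0$,
$$\sup_{A\in\mathcal K_n}\Pr\{\operatorname{disc}(UA)>\kappa_*+\varepsilon\}\to0\quad\text{as }n\to\infty,$$
and that $n(\operatorname{disc}(U)-\kappa_*)$ has an explicit limit law. Orthonormal families are therefore asymptotically the hardest to balance in a random basis.

For a general $A$, the signed sums can have very different lengths and can be heavily clustered, so a second moment calculation over all of them does not work. Like Bansal et al. (2022), we weight them using the Gram–Schmidt walk of Bansal, Dadush, Garg and Lovett (2019). The sub-Gaussian bound for that walk, even with the optimal constant of Harshaw, Sävje, Spielman and Zhang (2024), supplies $1/2$ where $\ln2$ is needed. We replace it with an entropy inequality that is exact for the discrete cube.

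We also need the probability that several rotated vectors all lie in a cube, up to a factor $1+o(1)$. For this we use a Gaussian representation followed by a change of measure. That technique is due to Guionnet and Maïda (2005) for spherical integrals of rank one, and to Onatski, Moreira and Hallin (2014) for finite rank. Their integrands are exponentials of quadratic forms. Ours are discontinuous, and we handle them with a local limit theorem for the Gram matrix.

Section 2 states the estimates for spherical integrals, and Section 3 turns them into results on discrepancy. Section 4 indicates what remains open. The proofs are collected in the Appendix.

## 2 Asymptotics of spherical integrals

Write $|\cdot|$ for the Euclidean norm, $\varphi$ for the standard normal density, and $\varphi_\Sigma$ for the $N(0,\Sigma)$ density. Let $X$ be an $n\times r$ matrix with $X^\top X=nQ$, and let $Y_1,\dots,Y_n\in\mathbb R^r$ be the rows of $UX$. Their joint law depends on $X$ only through $Q$. We study
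$$\mathcal I_n(H,Q)=\mathrm E\prod_{i=1}^nH(Y_i).$$
Denote the relative entropy of $N(0,Q)$ with respect to $N(0,\Sigma)$ by
$$K(Q,\Sigma)=\tfrac12\left[\operatorname{tr}(\Sigma^{-1}Q)-r-\ln\det(\Sigma^{-1}Q)\right].$$

**Proposition 1.** *Let $Q$ and $\Sigma$ be positive definite, with $\operatorname{tr}(\Sigma^{-1}Q)\le r$, and let $M\ge1$. Suppose that $H:\mathbb R^r\to[0,M]$ is continuous almost everywhere and $\int H\varphi_\Sigma\le1$. Then*
$$\mathcal I_n(H,Q)\le Ce^{nK(Q,\Sigma)},$$
*where $C$ depends only on $r$ and $M$.*

For $\kappa>1$, let $f$ be the probability density proportional to $e^{by^2}\mathbf 1\{|y|\le\kappa\}$, where $b=b(\kappa)$ is the unique real number for which $f$ has variance one. Put
$$a=b+\tfrac12,\qquad v=\int y^4f(y)\,dy-1,\qquad D=\tfrac12\ln(2\pi e)+b-\ln\int_{-\kappa}^{\kappa}e^{by^2}dy .$$
Truncating $\varphi$ lowers its variance, so $a>0$. The likelihood ratio of $f$ to $\varphi$ is
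$$F(y)=e^{D+a(y^2-1)}\,\mathbf 1\{|y|\le\kappa\}.\tag{1}$$
Thus $\ln F$ has mean $D$ under every law on $[-\kappa,\kappa]$ with second moment one, and $D=D(\kappa)$ is the minimal relative entropy of the Introduction. The Appendix shows that $D$ is strictly decreasing and locates $\kappa_*$.

When $Q$ has unit diagonal, let $P_\kappa(Q)$ be the probability that all entries of $UX$ lie in $[-\kappa,\kappa]$, and let $\rho(Q)=\max_{j\ne k}|Q_{jk}|$. For $r=1$, set $\rho=0$ and write simply $P_\kappa$.

**Proposition 2.** *Fix $r$. Uniformly over $\kappa\ge1.3$ and $\rho(Q)\le n^{-1/3}$,*
$$P_\kappa(Q)=(2/v)^{r/2}e^{-rnD}(1+o(1)).\tag{2}$$
*Moreover, there are $C,\rho_0>0$, depending only on $r$, such that*
$$P_\kappa(Q)\le Ce^{-rnD+Cn\rho(Q)^4}\qquad\text{for }\kappa\ge1.3,\ \rho(Q)\le\rho_0.\tag{3}$$

Nearly orthogonal vectors thus fall in the cube almost independently. To treat correlated pairs, let $Q_q$ be the $2\times2$ correlation matrix with off-diagonal entry $q$. Let
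$$J(q)=\tfrac{1+q}2\ln(1+q)+\tfrac{1-q}2\ln(1-q)=\sum_{k\ge1}\frac{q^{2k}}{2k(2k-1)}$$
be the rate function of an average of independent signs.

**Proposition 3.** *There is an absolute constant $C$ such that, for all $\kappa\ge\kappa_*$ and $q\in[-1,1]$,*
$$P_\kappa(Q_q)\le Ce^{-2nD+n\lambda J(q)},\qquad\text{where }\lambda=(\kappa_*/\kappa)^2.$$

The factor $\lambda$ reflects a change of scale. Placing a vector of squared length $\lambda n$ in $[-\kappa_*,\kappa_*]^n$ is the same as placing one of squared length $n$ in $[-\kappa,\kappa]^n$.

## 3 Asymptotic discrepancy analysis

We begin with orthonormal families. Let $Z_n(\kappa)$ be the number of $x\in\{-1,1\}^n$ with $x_1=1$ and $\|Ux\|_\infty\le\kappa$. Put $v_*=v(\kappa_*)\approx0.315$ and $\gamma=2a(\kappa_*)/\kappa_*\approx2.639$.

**Theorem 4.** *(i) For fixed $\kappa>\kappa_*$, the ratio of $Z_n(\kappa)$ to $(2v)^{-1/2}2^ne^{-nD}$ converges to one in $L^2$.*

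*(ii) For fixed $t\in\mathbb R$, $Z_n(\kappa_*+t/n)$ converges in law to a Poisson variable with mean $\mu=(2v_*)^{-1/2}e^{\gamma t}$. In particular,*
$$\Pr\{n(\operatorname{disc}(U)-\kappa_*)>t\}\to\exp\left\{-(2v_*)^{-1/2}e^{\gamma t}\right\}.$$

For independent entries, the corresponding limits contain a log-normal factor (Abbe et al. 2021; Sah and Sawhney 2023). No such factor appears here, because the exponent in (3) has no term of order $n\rho^2$.

The next result allows us to pass to arbitrary families. Unless some signed sum is very short, the signed sums in some thin shell of squared radius $\Lambda\le n+1$ are as well spread as the vertices of a cube of dimension $\Lambda$.

**Proposition 5.** *Fix $\varepsilon\in(0,1)$. For all sufficiently large $n$ and every $A\in\mathcal K_n$, one of the following holds.*

*(i) Some signed sum $s=Ax$ has $|s|^2\le n^{4/5}$.*

*(ii) There are $\Lambda\in(n^{4/5},n+1]$ and a probability measure $\nu$ on the signed sums with $\Lambda-1\le|s|^2<\Lambda$ such that, for all unit vectors $\theta$ and all $q\in[0,1]$,*
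$$\nu\{s:\langle s,\theta\rangle\ge q|s|\}\le n^3e^{-(1-\varepsilon)\Lambda J(q)}.\tag{4}$$

The exponents in Propositions 3 and 5 match, which gives our main result.

**Theorem 6.** *For every $\varepsilon>0$,*
$$\lim_{n\to\infty}\ \sup_{A\in\mathcal K_n}\Pr\{\operatorname{disc}(UA)>\kappa_*+\varepsilon\}=0.$$
*No constant smaller than $\kappa_*$ has this property.*

The exceptional set of rotations must depend on $A$, since $A$ could otherwise be a copy of Kunisky's example rotated by $U^\top$.

## 4 Conclusion

In a random basis, the optimal Komlós constant is $\kappa_*\approx1.3387$. It is attained by orthonormal families and lies well below the worst-case lower bound $1+\sqrt2$. Our results do not determine the worst-case constant. They are also existential, and we do not know how closely a polynomial-time algorithm can approach $\kappa_*$.

## 5 Appendix

Two auxiliary lemmas come first. The letters $c$ and $C$ denote positive constants that may change from line to line.

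**Lemma 7.** *Let $y\in\mathbb R^r$ have density $H\varphi_{I_r}$, with $0\le H\le M$, and let $V=(y_jy_k)_{j\le k}$. The eigenvalues of $\operatorname{Cov}V$ lie in $[c,C]$, where $c$ and $C$ depend only on $r$ and $M$. For independent copies $V_i$ and $n\ge2r+2$, the sum $n^{-1/2}\sum_{i\le n}(V_i-\mathrm EV)$ has a continuous density. The supremum distance between this density and $\varphi_{\operatorname{Cov}V}$ tends to zero uniformly in $H$.*

**Proof.** Each moment of $V$ is bounded uniformly in $H$. The density of $T=V_1+\dots+V_{r+1}$ is at most $M^{r+1}$ times the Wishart density with $r+1$ degrees of freedom, which is bounded. Hence $T$ cannot concentrate in a thin slab, and $\operatorname{Cov}V$ is bounded below.

Let $\psi$ be the characteristic function of $V$. Plancherel's identity gives $\int|\psi|^{2r+2}\le C$. Also, $|\psi(t)|\le1-c(\eta)$ for $|t|\ge\eta$. Indeed, otherwise $\langle t,T\rangle$ would concentrate near one point modulo $2\pi$, and this event occupies a small volume in any fixed ball, uniformly over $|t|\ge\eta$.

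Now apply Fourier inversion to the normalized sum. By these two bounds, the region $|t|\ge\eta\sqrt n$ contributes an exponentially small amount. On its complement, with $\eta$ small, a third-order Taylor expansion gives domination by $e^{-c|t|^2}$ and approximation by the Gaussian characteristic function, both uniformly in $H$. $\square$

**Lemma 8.** *(i) The functions $D$, $b$ and $\kappa^2a$ decrease in $\kappa$, and $D\to0$ as $\kappa\to\infty$. The function $D$ is convex in $\kappa^{-2}$, and $F$ is bounded uniformly over $\kappa\ge1.3$.*

*(ii) We have $v\le2$ and $\int e^{ty}f(y)\,dy\le e^{t^2/2}$ for all real $t$.*

*(iii) The function $\kappa^4D$ is nonincreasing for $\kappa\ge\sqrt3$.*

**Proof.** (i) Integrating $(yf)'$ gives $\kappa f(\kappa)=a$. Differentiating the definition of $D$ and the identity $\int_{-\kappa}^\kappa(y^2-1)e^{by^2}dy=0$, we get
$$D'=-\frac{2a}{\kappa},\qquad a'=-\frac{2a}{\kappa}\cdot\frac{\kappa^2-1}{v}.\tag{5}$$
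Since $y^4\le\kappa^2y^2$ on the support of $f$, we have $v\le\kappa^2-1$. So $\kappa^2a$ decreases, $a\to0$, and hence $D\to0$. The derivative of $D$ with respect to $\kappa^{-2}$ is $\kappa^2a$, which proves convexity. Finally, $F\le e^{D+\kappa^2a}$.

(ii) By (1), $f>\varphi$ exactly when $y^2$ lies in a certain interval. Let $\chi$ be convex on $[0,\infty)$, and let $\chi_0$ be the affine function that agrees with $\chi$ at the ends of that interval. Then $(\chi-\chi_0)(y^2)\,(f-\varphi)(y)\le0$ almost everywhere, while $\int\chi_0(y^2)(f-\varphi)=0$. Hence $\int\chi(y^2)f\le\int\chi(y^2)\varphi$. Take $\chi(w)=w^2$ and $\chi(w)=\cosh(t\sqrt w)$.

(iii) For $\kappa\ge\sqrt3$ we have $b\le0$, so $f$ is a mixture of uniform densities on intervals $[-t,t]$ with $t\le\kappa$. Therefore
$$v\le\min\{\tfrac35\kappa^2-1,\,2\}\le\tfrac12(\kappa^2-1).$$
By (5), $a-2D$ is nonincreasing. Its limit is zero, so $a\ge2D$, and $(\kappa^4D)'=2\kappa^3(2D-a)\le0$. $\square$

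We need a few numerical values. Put $B=b\kappa^2$ and $\zeta=\int_0^1e^{Bu^2}du=\sum_{k\ge0}B^k/(k!\,(2k+1))$. The identity $\kappa f(\kappa)=a$ gives
$$b=\tfrac12(e^B/\zeta-1),\qquad\kappa^2=B/b,\qquad D=\tfrac12\ln(2\pi e)+b-\ln(2\kappa\zeta).$$
The case $B=0$ is the uniform density. Summing the series gives the following rounded values.

| $B$ | $\zeta$ | $b$ | $\kappa^2$ | $D$ |
|---|---|---|---|---|
| 0 | 1 | 0 | 3 | 0.1765 |
| 1 | 1.46265 | 0.4292 | 2.3297 | 0.3519 |
| 1.9 | 2.24325 | 0.9902 | 1.9188 | 0.5823 |
| 2.26 | 2.72386 | 1.2591 | 1.7949 | 0.6904 |
| 2.27 | 2.73909 | 1.2669 | 1.7918 | 0.6935 |

In particular, $1.791<\kappa_*^2<1.795$ and $b(\kappa_*)<1.27$. Let $\kappa_1$ and $\kappa_2$ be the values of $\kappa$ at $B=1$ and $B=1.9$. The corresponding values of $\lambda$ lie in $(0.768,0.771)$ and $(0.933,0.936)$.

### 5.1 Proof of Proposition 1

Suppose first that $\int H\varphi_\Sigma=1$. Let $G$ be an $n\times r$ matrix with independent $N(0,\Sigma)$ rows. Given $G^\top G=nQ$, it is distributed as $UX$. Let $p_1$ be the density of $G^\top G$, and let $p_H$ be its density when the rows have density $H\varphi_\Sigma$ instead. Conditioning the likelihood ratio on $G^\top G$ gives
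$$\mathcal I_n(H,Q)=p_H(nQ)/p_1(nQ)\tag{6}$$
for almost every positive definite $Q$.

For $n\ge2r+2$, both sides are continuous in $Q$. On the right this follows from Lemma 7. On the left it follows by dominated convergence, since each $Y_i$ has a density. So (6) holds for every positive definite $Q$.

A linear change of variables reduces the proposition to $\Sigma=I_r$. Then $\operatorname{tr}Q\le r$, so $\det Q\le1$. The formula for the Wishart density gives
$$\frac{p_1(nQ)}{p_1(nI_r)}=(\det Q)^{-(r+1)/2}e^{-nK(Q,I_r)}\ge e^{-nK(Q,I_r)}.$$
Lemma 7 gives $\sup p_H\le Cp_1(nI_r)$ for large $n$, which proves the bound. For bounded $n$, use $\mathcal I_n\le M^n$.

If $\int H\varphi_\Sigma<1$, replace $H$ by the convex combination of $H$ and the constant $M$ that has integral one. This can only increase $\mathcal I_n$. $\square$

### 5.2 Proof of Proposition 2

Let $H(y)=\prod_{j\le r}F(y_j)$. Each column of $UX$ has squared norm $n$, so (1) gives
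$$P_\kappa(Q)=e^{-rnD}\,\mathcal I_n(H,Q).\tag{7}$$

The densities $f$ and $\varphi$ have the same moments up to order three. Hence $(H-1)\varphi_{I_r}$ is orthogonal to every polynomial of degree at most three in each variable. For $j\ne k$ we have $\partial\varphi_Q/\partial Q_{jk}=\partial^2\varphi_Q/\partial y_j\partial y_k$. At $Q=I_r$, a derivative of order $l$ in the off-diagonal entries is therefore $\varphi_{I_r}$ times a polynomial of degree at most $l$ in each variable. With $\rho=\rho(Q)$ small, Taylor's formula yields
$$m:=\int H\varphi_Q=1+O(\rho^4),\qquad\int yy^\top H\varphi_Q=Q+O(\rho^2).$$
The remainders are uniform in $\kappa$, because $H$ is uniformly bounded. Proposition 1, applied to $H/m$ with $\Sigma=Q$, gives (3).

Now let $\rho\le n^{-1/3}$, and apply (6) to $H/m$ with $\Sigma=Q$. We have $m^n\to1$, and $nQ$ is within $O(n^{1/3})=o(\sqrt n)$ of the mean of $G^\top G$ under the tilted law. Up to $o(1)$, the covariance matrix of $(y_jy_k)_{j\le k}$ under that law is diagonal, with entries $v$ for $j=k$ and $1$ for $j<k$. Under $\varphi_Q$ the same holds with $2$ in place of $v$. By Lemma 7, the ratio in (6) is $(2/v)^{r/2}(1+o(1))$, uniformly in $\kappa$ and $Q$. This proves (2). $\square$

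### 5.3 Proof of Proposition 3

By symmetry, take $q\ge0$. Call a number $\Psi$ *admissible* if $P_\kappa(Q_q)\le Ce^{n(\Psi-2D)}$ with an absolute constant $C$. We find three admissible exponents, and show that one of them is always at most $\lambda J(q)$.

First, $P_\kappa(Q_q)\le P_\kappa$, so $D$ is admissible. Convexity gives $D\le\lambda\ln2$, which settles the case $q=1$. Assume from now on that $q<1$.

Second, let $\Sigma$ be the covariance matrix under which $y_1$ and $y_2-qy_1$ are independent standard normal variables, and let $H=F(y_1)F(y_2)$. By Lemma 8(ii),
$$\int H\varphi_\Sigma=\iint f(y_1)f(y_2)\,e^{qy_1y_2-q^2y_1^2/2}\,dy_1dy_2\le1.$$
By (7) and Proposition 1, the exponent
$$\ell(q):=K(Q_q,\Sigma)=-\tfrac12\ln(1-q^2)-\tfrac12q^2\tag{8}$$
is admissible.

To compare $\ell$ with $J$, consider the power series in $q^2$ of $J(q)/q^2$ and of $\operatorname{artanh}(q)/q$. Their coefficients, divided by those of $(1-q^2)^{-1/2}$, form decreasing sequences. Each function therefore decreases after multiplication by $\sqrt{1-q^2}$. It follows that
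$$\frac{\ell'}{(J^2)'}=\frac{q^3}{2(1-q^2)J(q)\operatorname{artanh}q}$$
increases, and so does $\ell/J^2$. Since $\ell(0.88)\approx0.35730$ and $J(0.88)\approx0.46618$,
$$\ell(q)\le1.645\,J(q)^2\le0.767\,J(q)\qquad\text{for }0\le q\le0.88.\tag{9}$$

Third, suppose that $0<b\le1.27$ and $q=1-2\delta$, with $0<\delta\le0.06$. Put $s=(y_1+y_2)/2$ and $t=(y_1-y_2)/2$. The square $[-\kappa,\kappa]^2$ becomes $\{|s|+|t|\le\kappa\}$. Choose $\Sigma$ so that $s$ and $t$ are independent, with variances $1$ and $\delta$, and let
$$H=e^{1.31\sqrt{b\delta}}\,F(s)\,\mathbf 1\{|s|+|t|\le\kappa\}.$$

Dawson's integral $e^{-x^2}\int_0^xe^{u^2}du$ is less than $0.5411$ for all $x$ (Abramowitz and Stegun 1964, 7.1.17). The logarithmic derivative of $x\mapsto\int_{-x}^xf$ on $(0,\kappa)$ is therefore at least $1.848\sqrt b$. With $\beta=1.848\sqrt{b\delta}\le0.52$, this gives
$$\int F(s)\,\mathbf 1\{|s|+|t|\le\kappa\}\,\varphi_\Sigma\le\int e^{-\beta|u|}\varphi(u)\,du\le e^{-0.71\beta}.$$
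The last inequality holds because the middle expression is log-convex in $\beta$, equals one at $\beta=0$, and is $0.6903\ldots<e^{-0.71\cdot0.52}$ at $\beta=0.52$. Hence $\int H\varphi_\Sigma\le1$.

For the rows of $UX$ we have $\sum s_i^2=n(1-\delta)$, $\sum t_i^2=n\delta$ and $\sum s_it_i=0$. So $\prod_iF(s_i)=e^{n(D-a\delta)}$ whenever all rows lie in the square. Moreover,
$$a\delta+K(Q_q,\Sigma)=b\delta-\tfrac12\ln(1-\delta)\le(b+0.52)\delta.$$
By Proposition 1, the exponent
$$D-g,\qquad g=1.31\sqrt{b\delta}-(b+0.52)\delta,\tag{10}$$
is admissible.

Let $h=\ln2-J(q)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$, so that $h\le0.227$. In the range considered, $g$ increases in $b$, the ratio $g/\sqrt\delta$ decreases in $\delta$, and $h/\sqrt\delta$ increases in $\delta$. At $\delta=0.06$ we have $g>0.2286$ for $b=0.99$, and $g>0.153$ for $b=0.429$. Consequently,
$$g\ge\max\{1.005h,\ 0.9\sqrt\delta\}\ \text{ if }b\ge0.99,\qquad g\ge0.67h\ \text{ if }b\ge0.429.\tag{11}$$

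It remains to combine the three exponents.

*The case $\kappa\ge\kappa_1$.* We claim that $D\le1.92\kappa^{-4}\le0.6\lambda^2$. For $\kappa\ge\sqrt3$, this follows from Lemma 8(iii) and the table. On $[\kappa_1,\sqrt3]$, regard both functions as functions of $\kappa^{-2}$. Then $D$ lies below its chord, whose slope exceeds $1.8$. The parabola $1.92\kappa^{-4}$ has slope less than $1.65$ and exceeds $D$ at the right endpoint $\kappa_1^{-2}$. So the parabola lies above the chord, which proves the claim.

If $J(q)\ge0.6\lambda$, then $D\le\lambda J(q)$. Otherwise $J(q)<0.6\cdot0.771<J(0.88)$, and (9) gives $\ell(q)\le1.645\cdot0.6\,\lambda J(q)\le\lambda J(q)$.

*The case $\kappa_*\le\kappa\le\kappa_1$.* Here $\lambda>0.768$, so (9) settles $q\le0.88$. For $q>0.88$ we use (10), and need
$$\lambda h-g\le\lambda\ln2-D.$$
If $\kappa\le\kappa_2$, the left side is negative by (11), and the right side is nonnegative. If $\kappa_2\le\kappa\le\kappa_1$, the left side is at most $(0.936-0.67)\cdot0.227<0.061$. The right side is concave in $\lambda$ and, by the table, exceeds $0.064$ at both endpoints. $\square$

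### 5.4 The Gram–Schmidt walk and proof of Proposition 5

Let $A_1,\dots,A_N$ be the columns of $A$. The walk of Bansal et al. (2019) starts at $z_0=0\in[-1,1]^N$. At time $t$, call $j$ *alive* if $|z_t(j)|<1$, and let the *pivot* $p_t$ be the largest alive index. Let $V_t$ be the span of the alive columns other than the pivot.

By a fixed rule, choose $u_t$ supported on the alive indices such that $u_t(p_t)=1$ and $Au_t$ is the projection of $A_{p_t}$ onto $V_t^\perp$. Set $z_{t+1}=z_t+\alpha_tu_t$. Here $\alpha_t$ is one of the two endpoints of $\{\alpha:z_t+\alpha u_t\in[-1,1]^N\}$, drawn with conditional mean zero.

After at most $N$ steps, the walk stops at a sign vector $x$. Let $S=Ax$, let $\mathsf P$ be the law of the path, which has finite support, and let $\mathcal F_t=\sigma(z_0,\dots,z_t)$. Sums over $t$ run over the steps actually made.

We use the orthogonal decomposition that underlies the analyses of Bansal et al. (2019) and Harshaw et al. (2024). An index remains the pivot until it reaches $\pm1$, so the spaces $V_t$ decrease. Put $V_{-1}=\mathbb R^n$, and let $w_t$ be the projection of $A_{p_t}$ onto $V_{t-1}\cap V_t^\perp$. The vectors $w_t$ are pairwise orthogonal, and $w_t$ is $\mathcal F_t$-measurable. If $s\le t$ and $p_s\ne p_t$, then $A_{p_t}\in V_s$. Hence
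$$Au_t=\sum_{s\le t,\ p_s=p_t}w_s,\qquad\sum_{s\le t,\ p_s=p_t}|w_s|^2\le1.\tag{12}$$

Let $\xi_t=x(p_t)$. For a law $\mathsf R\ll\mathsf P$, put $m_t^{\mathsf R}=\mathrm E_{\mathsf R}[\xi_t\mid\mathcal F_t]$. The walk is a martingale under $\mathsf P$, so $m_t^{\mathsf P}=z_t(p_t)$. Inserting (12) in $S=\sum_t\alpha_tAu_t$ and exchanging the sums gives
$$S=\sum_tw_t\,(\xi_t-m_t^{\mathsf P}).\tag{13}$$
At most $n$ of the $w_t$ are nonzero, so $\mathrm E_{\mathsf P}|S|^2\le n$.

Let $\operatorname{KL}$ denote relative entropy, and let $d(m,\tilde m)$ be its value for the laws on $\{-1,1\}$ with means $m$ and $\tilde m$.

**Lemma 9.** *If $\mathsf T\ll\mathsf R\ll\mathsf P$, then*
$$\mathrm E_{\mathsf T}\sum_t|w_t|^2\,d(m_t^{\mathsf T},m_t^{\mathsf R})\le\operatorname{KL}(\mathsf T\,\|\,\mathsf R).$$

**Proof.** Let $k_t$ be the relative entropy between the two conditional laws of $z_{t+1}$ given $\mathcal F_t$. The chain rule gives $\operatorname{KL}(\mathsf T\|\mathsf R)=\mathrm E_{\mathsf T}\sum_tk_t$. Given $\mathcal F_s$, the sign $\xi_s$ is determined by the path up to the time when coordinate $p_s$ reaches $\pm1$. Data processing and the chain rule for this stopped path give
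$$d(m_s^{\mathsf T},m_s^{\mathsf R})\le\mathrm E_{\mathsf T}\Big[\sum_{t\ge s,\ p_t=p_s}k_t\ \Big|\ \mathcal F_s\Big].$$
Multiply by $|w_s|^2$, sum over $s$, take expectations, and use (12). $\square$

Fix an event $\mathcal E$ of positive probability. Let $\mathsf R=\mathsf P(\,\cdot\mid\mathcal E)$ and $\bar S=\sum_tw_t(\xi_t-m_t^{\mathsf R})$. In the manner of Marton (1986), we combine Lemma 9 with Pinsker's inequality $d(m,\tilde m)\ge(m-\tilde m)^2/2$. By (13) and orthogonality, this gives
$$\mathrm E_{\mathsf R}|S-\bar S|^2\le2\ln(1/\mathsf P(\mathcal E)).\tag{14}$$
Since $\mathrm E_{\mathsf R}\bar S=0$, the choice $\mathcal E=\{\langle S,\theta\rangle\ge u\}$ recovers the tail bound of Harshaw et al. (2024):
$$\mathsf P\{\langle S,\theta\rangle\ge u\}\le e^{-u^2/2}\qquad(|\theta|=1,\ u\ge0).\tag{15}$$
The next lemma replaces $q^2/2$ by $J(q)$.

**Lemma 10.** *Let $L$ be a function of the path, with Shannon entropy $\operatorname{Ent}(L)$ under $\mathsf R$. Put $\mathcal V=\mathrm E_{\mathsf R}|\bar S|^2$ and $\mathcal W=\mathrm E_{\mathsf R}\big|\mathrm E_{\mathsf R}[\bar S\mid L]\big|^2$. If $\mathcal V>0$, then*
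$$\operatorname{Ent}(L)\ge\mathcal V\,J\big(\sqrt{\mathcal W/\mathcal V}\big).$$

For example, with $\mathsf R=\mathsf P$ and $L=S$, the entropy of $S$ is at least $\ln2\cdot\mathrm E|S|^2$. Equality holds for orthonormal columns.

**Proof.** All expectations are under $\mathsf R$. The function $\iota(u)=J(\sqrt u)$ is increasing and convex on $[0,1]$. Put
$$m_t=m_t^{\mathsf R},\qquad\hat m_t=\mathrm E[\xi_t\mid\mathcal F_t,L],\qquad e_t=1-m_t^2,\qquad\sigma_t=\operatorname{Var}(\hat m_t\mid\mathcal F_t)\le e_t.$$
Apply Lemma 9 with $\mathsf T=\mathsf R(\,\cdot\mid L=l)$ and average over $l$. This gives
$$\operatorname{Ent}(L)\ge\mathrm E\sum_t|w_t|^2\,d(\hat m_t,m_t).$$

Terms with $e_t=0$ vanish. For the others, use the identity $d(\hat m,m)=J(\hat m)-J(m)-J'(m)(\hat m-m)$. By Jensen's inequality,
$$\mathrm E[d(\hat m_t,m_t)\mid\mathcal F_t]\ge\iota(m_t^2+\sigma_t)-\iota(m_t^2)=e_t\int_0^{\sigma_t/e_t}\iota'(m_t^2+e_tu)\,du\ge e_t\,\iota(\sigma_t/e_t).$$
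The last step uses $m_t^2+e_tu\ge u$ for $u\le1$.

By orthogonality, $\mathrm E\sum_t|w_t|^2e_t=\mathcal V$. A second application of Jensen's inequality, with weights $|w_t|^2e_t/\mathcal V$, gives
$$\operatorname{Ent}(L)\ge\mathcal V\,\iota\Big(\mathcal V^{-1}\,\mathrm E\sum_t|w_t|^2\sigma_t\Big).$$
Finally, $\mathrm E[\bar S\mid L]=\mathrm E[\sum_tw_t(\hat m_t-m_t)\mid L]$, so $\mathcal W\le\mathrm E\sum_t|w_t|^2\sigma_t$. $\square$

**Proof of Proposition 5.** Markov's inequality gives $\mathsf P\{|S|^2<n+1\}\ge1/(n+1)$. So there is an integer $\Lambda\le n+1$ such that the shell $\{\Lambda-1\le|s|^2<\Lambda\}$ has probability at least $(n+1)^{-2}$. If $\Lambda\le n^{4/5}$, then (i) holds. Assume otherwise.

Choose $0<q_1<\dots<q_k=1$, depending only on $\varepsilon$, such that
$$q^2/2\ge(1-\varepsilon/2)J(q)\ \text{ on }[0,q_1],\qquad J(q_j)\ge(1-\varepsilon/2)J(q_{j+1}).$$
Put $\tau_j=\exp\{-(1-\varepsilon/2)\Lambda J(q_j)\}$, and start from the set of signed sums in the shell. Whenever the remaining points in some cone $\{\langle s,\theta\rangle\ge q_j|s|\}$ have $\mathsf P$-probability greater than $\tau_j$, remove them and call them a *piece of level $j$*. This procedure terminates.

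Suppose that the pieces of some level $j$ have total probability at least $n^{-3}$. Let $\mathcal E$ be the event that $S$ lies in one of them, and let $L$ identify the piece. Each value of $L$ has conditional probability greater than $\tau_j$, so
$$\operatorname{Ent}(L)\le(1-\varepsilon/2)\Lambda J(q_j).$$
On the other hand, $|\mathrm E_{\mathsf R}[S\mid L]|\ge q_j\sqrt{\Lambda-1}$, and (14) gives $\mathrm E_{\mathsf R}|S-\bar S|^2\le6\ln n=o(\Lambda)$. Thus $\mathcal V=(1+o(1))\Lambda$ and $\mathcal W\ge(q_j^2-o(1))\Lambda$, uniformly in $A$. Lemma 10 then gives $\operatorname{Ent}(L)\ge(J(q_j)-o(1))\Lambda$, a contradiction for large $n$.

The removed probability is therefore at most $kn^{-3}$, and at least $\frac12(n+1)^{-2}$ remains. Let $\nu$ be the law of $S$ conditioned on the remaining set. Before normalization, the remaining mass of the cone in (4) is at most $2e^{-(1-\varepsilon)\Lambda J(q)}$. For $q\le q_1$ this follows from (15). For $q>q_1$ it follows from the bound $\tau_j$, with the largest $j$ such that $q_j\le q$. Since $4(n+1)^2\le n^3$ for large $n$, (4) follows. $\square$

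### 5.5 Proof of Theorem 6

**Lemma 11.** *Fix $\varepsilon>0$. Let $\kappa\ge\kappa_*$ be such that $\lambda\ge n^{-1/4}$. Let $\nu$ be a finitely supported law on the unit sphere. Suppose that independent draws $\theta,\tilde\theta$ from $\nu$ satisfy*
$$\Pr\{|\langle\theta,\tilde\theta\rangle|\ge q\}\le2n^3e^{-(1+\varepsilon)n\lambda J(q)}\qquad(0\le q\le1).$$
*Then $T=\nu\{\theta:\sqrt n\,\|U\theta\|_\infty\le\kappa\}$ satisfies $\mathrm E(T/P_\kappa-1)^2\to0$, uniformly in $\kappa$ and $\nu$.*

**Proof.** Let $q=|\langle\theta,\tilde\theta\rangle|$. Then $\mathrm ET=P_\kappa$ and $\mathrm ET^2=\mathrm E\,P_\kappa(Q_q)$. By (2), the event $q\le n^{-1/3}$ contributes at most $1+o(1)$ to $\mathrm ET^2/P_\kappa^2$.

On the complementary event, $R=n\lambda J(q)$ exceeds $R_0=n^{1/12}/2$. Propositions 2 and 3 give $P_\kappa(Q_q)\le CP_\kappa^2e^R$. Integrating the assumed tail bound yields
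$$\mathrm E[e^R;\ R>R_0]\le2n^3(1+1/\varepsilon)e^{-\varepsilon R_0}\to0.\qquad\square$$

Fix $\varepsilon\in(0,1/2)$ and apply Proposition 5. A coordinate of a uniform unit vector exceeds $u$ in absolute value with probability at most $2e^{-nu^2/2}$. In case (i), therefore,
$$\Pr\{\|Us\|_\infty>1\}\le2n\exp(-n^{1/5}/2)\to0.$$

In case (ii), put $\lambda=(1-2\varepsilon)\Lambda/n$ and $\kappa=\kappa_*/\sqrt\lambda$. For large $n$ we have $n^{-1/4}\le\lambda\le1$, and $(1-\varepsilon)\Lambda\ge(1+\varepsilon)n\lambda$. Lemma 11 thus applies to the law of $s/|s|$ under $\nu$. With probability tending to one, uniformly in $A$, we have $T>0$. Some signed sum then satisfies
$$\|Us\|_\infty\le\kappa\sqrt{\Lambda/n}=\kappa_*/\sqrt{1-2\varepsilon}.$$
Since $\varepsilon$ is arbitrary, this proves the upper bound.

For sharpness, take $A=I_n$ and a fixed $\kappa\in[1.3,\kappa_*)$. Then $D(\kappa)>\ln2$, and (2) gives $\Pr\{\operatorname{disc}(U)\le\kappa\}\le2^nP_\kappa\to0$. $\square$

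### 5.6 Proof of Theorem 4

For (i), apply Lemma 11 to the uniform law on $n^{-1/2}\{-1,1\}^n$. Its overlap tails are at most $2e^{-nJ(q)}$, and $\lambda<1$. Since $Z_n(\kappa)=2^{n-1}T$, the claim follows from (2).

For (ii), let $\kappa=\kappa_*+t/n$. By (2) and (5), $2^{n-1}P_\kappa\to\mu$. Call the vectors counted by $Z_n(\kappa)$ *solutions*. Call two sign vectors $x,\tilde x$ *far* if $|\langle x,\tilde x\rangle|\le n^{2/3}$. Let $N_r$ count the ordered $r$-tuples of pairwise far solutions, with $N_0=1$. A fraction $1-o(1)$ of all $r$-tuples of sign vectors are pairwise far, so (2) gives
$$\mathrm EN_r\to\mu^r.\tag{16}$$

For $r\ge0$, let $\tilde N_r$ count the tuples $(x^1,\dots,x^r,x,\tilde x)$ of distinct solutions in which $\{x,\tilde x\}$ is the only pair that is not far. We claim that
$$\mathrm E\tilde N_r\to0.\tag{17}$$

After changing the sign of $\tilde x$ if necessary, $x$ and $\tilde x$ differ in $k\ge1$ places, where $q=1-2k/n>n^{-1/3}$. There are at most $2^{(r+1)n}\binom nk\le2^{(r+2)n}e^{-nJ(q)}$ tuples with a given $k$. Let $Q$ be the Gram matrix of such a tuple divided by $n$, and note that $nD=n\ln2+O(1)$.

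Suppose first that $q\le q_0$, for a small constant $q_0=q_0(r)$. Then $\rho(Q)=q$. By (3), this value of $k$ contributes at most $Ce^{-nq^2/4}\le Ce^{-n^{1/3}/4}$ to $\mathrm E\tilde N_r$.

Suppose next that $q>q_0$. Let $\Gamma$ be the Gram matrix of the unit vectors in the directions of $x^1,\dots,x^r,\ x+\tilde x,\ x-\tilde x$. The last two are orthogonal, so $\det Q=\det Q_q\cdot\det\Gamma$. We have $|x+\tilde x|^2\ge2n$, $|x-\tilde x|^2=4k$, and
$$\langle x^j,x-\tilde x\rangle^2\le4\min\{k,n^{2/3}\}^2\le4k^{3/2}n^{1/3}.$$
Every squared off-diagonal entry of $\Gamma$ is therefore at most $2k^{1/2}n^{-2/3}=o(1)$. Hence $-\ln\det\Gamma\le Ck^{1/2}n^{-2/3}$.

Take the pair $(H,\Sigma)$ that gave (8) if $q\le0.88$, and the pair that gave (10) otherwise. Let $\Psi$ be the corresponding exponent. Neither construction required $\kappa\ge\kappa_*$, and $0.99\le b\le1.27$ for large $n$. Apply Proposition 1 to $F^{\otimes r}\otimes H$, with covariance matrix $\tilde\Sigma=\operatorname{diag}(I_r,\Sigma)$. Since $K(Q,\tilde\Sigma)=K(Q_q,\Sigma)-\frac12\ln\det\Gamma$, this value of $k$ contributes at most
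$$C\exp\left\{n(\Psi-J(q))+Ck^{1/2}n^{1/3}\right\}.$$
For $q_0<q\le0.88$, (9) gives $n(\Psi-J(q))\le-cn$. For $q>0.88$, (11) gives
$$n(\Psi-J(q))=-n(g-h)+O(1)\le-c\sqrt{kn}+O(1).$$
In both cases the contribution is at most $Ce^{-c\sqrt n}$. Summing over $k$ proves (17).

Let $\mathcal B$ be the event that some two distinct solutions are not far. By (17) with $r=0$, $\Pr(\mathcal B)\to0$. For each $r$-tuple counted by $N_r$, consider the number of solutions that are far from all its members. These numbers sum to $N_{r+1}$, and their squares sum to $N_{r+1}+N_{r+2}+\tilde N_r$. The Cauchy–Schwarz inequality gives
$$\big(\mathrm E[N_{r+1};\mathcal B]\big)^2\le\mathrm E[N_r;\mathcal B]\cdot\mathrm E\big[N_{r+1}+N_{r+2}+\tilde N_r\big].$$
By (16), (17) and induction, $\mathrm E[N_r;\mathcal B]\to0$ for every $r$.

Outside $\mathcal B$, $N_r$ is the $r$-th falling factorial of $Z_n(\kappa)$. So the $r$-th factorial moment of $Z_n(\kappa)\mathbf 1_{\mathcal B^c}$ converges to $\mu^r$ for every $r\ge1$, which proves the Poisson limit. Finally, $\operatorname{disc}(U)>\kappa$ if and only if $Z_n(\kappa)=0$. $\square$
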